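\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Surface sections and zeros of $p$-adic forms of degrees 7 and 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$ with residue field $\F_q$. We show that every form of degree $7$ in at least $50$ variables over $K$ has a nontrivial zero if $q>199$, and that the same holds for forms of degree $11$ in at least $122$ variables if $q>1913$ and $q\ne 2048,2187,4096$. The previous bounds, due to Beneish and Keyes, were $q>679$ and $q>7393$. Earlier work counted points on plane sections of the reduction of the form, whereas we count them on surface sections. The main ingredient is a joint bound for the Albanese dimension and the second Betti number of a resolution of a surface of degree $7$ or $11$ in $\P^3$. It holds in every positive characteristic and allows arbitrary singularities, provided that the surface is not a cone.
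\end{abstract}

\maketitle

\section{Introduction}

We give a criterion for a hypersurface of degree $7$ or $11$ over a finite field to have a smooth rational point. It applies over fields too small for the Hasse--Weil bound to produce a point on a general plane section. As a consequence, we lower the size of the residue field from which Artin's conjecture on $p$-adic forms is known in these two degrees.

\subsection{On smooth points of hypersurfaces}

The usual way to find a smooth $\F_q$-point on a hypersurface of degree $d$ with unknown singularities is to cut it down to a plane curve, by an effective Bertini theorem \cite{Kaltofen,CM,BK}, and to apply the Hasse--Weil bound; see also \cite{Zahid}. For a smooth curve this needs $q$ to be about $(d-1)^2(d-2)^2$, which is $900$ for $d=7$ and $8100$ for $d=11$. If the hypersurface is a cone over the curve, nothing is gained from the extra variables. We show that otherwise a much smaller field is enough.

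Call the pair $(d,q)$ \emph{admissible} if
\[
d=7 \text{ and } q>199, \qquad\text{or}\qquad d=11,\ q>1913 \text{ and } q\notin\{2048,2187,4096\}.
\]

\begin{theoremAlph}[smooth points]\label{thm:A}
Let $(d,q)$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item A geometrically integral surface of degree $d$ in $\P^3$ over $\F_q$ which is not a cone has a smooth $\F_q$-point.
\item Let $f\in\F_q[x_0,\dots,x_n]$ be a form of degree $d$ which has no linear factor over $\overline{\F_q}$ and is not a polynomial in three linear forms over $\F_q$. Then $f$ has a nonsingular zero over $\F_q$.
\end{enumerate}
\end{theoremAlph}

For smooth surfaces, (i) follows at once from Deligne's theorem \cite{Deligne}. The difficulty is that a resolution of a singular surface can have a large Albanese variety, whose contribution to the point count is of the same relative order as the error term for a curve. We bound its dimension, and show that the second Betti number must be small when that dimension is large (Theorem \ref{thm:invariants}).

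\subsection{On Artin's conjecture}

A field is called $C_2(d)$ if every form of degree $d$ over it in more than $d^2$ variables has a nontrivial zero. Artin predicted that finite extensions $K/\Q_p$ have this property for all $d$. They do for $d=2$ (Hasse) and $d=3$ \cite{Lewis}, but $\Q_2$ is not $C_2(4)$ \cite{Terjanian}. By the theorem of Ax and Kochen \cite{AK}, $K$ is $C_2(d)$ once $p$ is large in terms of $d$ and $[K:\Q_p]$.

For $d=5,7,11$, the minimization method of Birch, Laxton and Lewis \cite{BL,LL} shows that it is enough for the residue field $\F_q$ to be large. For quintics, $q>9$ suffices \cite{Dumke}, and a further improvement is announced in \cite{BK}. In degrees $7$ and $11$, explicit bounds were found by Knapp \cite{Knapp} and lowered by Wooley \cite{Wooley} to $q>883$ and $q>8053$. Beneish and Keyes \cite{BK} reached $q>679$ and $q>7393$ by making the plane section pass through two singular points, in the spirit of Leep and Yeomans \cite{LY}. These are the best bounds we know of. Theorem \ref{thm:A} improves both.

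\begin{theoremAlph}\label{thm:B}
Let $K$ be a finite extension of $\Q_p$ whose residue field has $q$ elements.
\begin{enumerate}[label=(\roman*)]
\item If $q>199$, then $K$ is $C_2(7)$.
\item If $q>1913$ and $q\ne2048,2187,4096$, then $K$ is $C_2(11)$.
\end{enumerate}
In particular, $\Q_p$ is $C_2(7)$ for $p>199$ and $C_2(11)$ for $p>1913$.
\end{theoremAlph}

We do not settle the remaining values of $q$, and our estimates cannot be pushed much further as they stand. In degree $7$, Deligne's bound gives no point on a smooth surface unless $q$ is roughly its primitive Betti number $186$ or more. In degree $11$, let $Q$ be a general quadratic form and $G$ a general weighted form of degree $11$. The surface $G(x_0,x_1,Q)=0$ is not a cone, yet it dominates a curve of genus $20$, for which the Hasse--Weil bound needs $q$ to be about $1600$. The three excluded values in (ii) come from the possible failure of Kodaira vanishing in characteristics $2$ and $3$.

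\subsection{Notation and organization}

The following conventions are in force everywhere:
\begin{itemize}
\item $q$ is a power of the prime $p$, and $m=\lfloor2\sqrt q\rfloor$;
\item $d\in\{7,11\}$, and $\gamma_0=(d-1)(d-2)/2$;
\item $(g_0,\alpha)=(6,30)$ if $d=7$, and $(g_0,\alpha)=(21,47)$ if $d=11$, so that $2\gamma_0=4g_0+6$;
\item a surface is a \emph{cone} if, over the algebraic closure, it is a union of lines through a point.
\end{itemize}

Section \ref{sec:surfaces} is geometric and bounds the invariants of a surface. Section \ref{sec:Fq} turns these bounds into point counts and proves Theorem \ref{thm:A}. Section \ref{sec:reduced} collects what we need about reduced forms, and Theorem \ref{thm:B} is deduced in Section \ref{sec:proofB}.

\section{Surfaces of degrees 7 and 11}\label{sec:surfaces}

In this section we work over $\overline{\F_p}$. Let $S\subset\P^3$ be an integral surface of degree $d$, let $S'$ be its normalization, and let $\rho\colon Y\to S'$ be the minimal resolution. Write $H$ for the pullback of the hyperplane class, and put $L=K_Y+H$.

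Let $C\subset Y$ be the preimage of a general plane section $C_0$ of $S$. It is irreducible by Bertini's theorem and generically reduced, hence integral, though it need not be smooth. The map $C\to C_0$ is finite and birational. We set
\begin{gather*}
\gamma=p_a(C),\qquad \delta=\gamma_0-\gamma\ge0,\qquad g=\dim\operatorname{Alb}(Y),\qquad \beta=b_2(Y)-1+2\delta,\\
\eps=h^1(Y,-H),\qquad u=h^1(Y,\O_Y)-\eps .
\end{gather*}
Since $g\le h^1(\O_Y)$ and $c_2(Y)=2-4g+b_2(Y)$, we have
\begin{equation}\label{eq:basic}
g\le u+\eps,\qquad \beta=c_2(Y)+2\delta+4g-3.
\end{equation}

\begin{theorem}[invariants of surfaces]\label{thm:invariants}
If $S$ is not a cone, then at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $g\le g_0$ and $g+\beta\le g_0+2\gamma_0$;
\item $u\le g_0$ and $0\le c_2(Y)+2\delta\le 9+\alpha(g_0-u)-12\eps$.
\end{enumerate}
\end{theorem}

To use (b) we must control $\eps$. Write $T_r=r(r+1)/2$. For an integer $a\ge0$, let $r(a)$ be the least $r\geq 0$ with $T_r\ge a$, and put $\lambda(a)=a-r(a)$. The function $\lambda$ is nondecreasing, and its iterates satisfy
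\begin{equation}\label{eq:lambda}
\lambda^k(T_r+i)=T_{r-k}+\max(i-k,0)\qquad(0\le i\le r+1,\ 0\le k\le r).
\end{equation}

\begin{proposition}\label{prop:eps}
The number $\eps$ satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If $p>d-3$, then $\eps=0$.
\item In all cases, $\eps\le\sum_{k\ge1}\lambda^k(u)\le\binom{d-1}{3}$.
\item If $d=7$ and $u\le5$, then $\eps\le1$.
\item If $d=11$ and $p\in\{5,7\}$, then $\eps\le\sum_{k\ge p}\lambda^k(45-u)$.
\end{enumerate}
\end{proposition}

Both results rest on the adjoint linear systems of \S\ref{sec:adjoints}. We prove the theorem in \S\ref{sec:proofinv} and the proposition in \S\ref{sec:kodaira}.

\subsection{Adjoint systems}\label{sec:adjoints}

Choose coordinates in which $C$ is given by $x_3=0$. Let $R=\overline{\F_p}[x_0,x_1,x_2]$ and $P=R[x_3]$, with subscripts denoting graded pieces. We use Macaulay's theorem \cite[\S4.2]{BH}: among spaces $U$ of forms of given degree and dimension, the product of $U$ with the space of linear forms is smallest when $U$ is spanned by an initial segment of monomials in lexicographic order.

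\begin{lemma}\label{lem:macaulay}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $U\subset R_i$ is a subspace, then $\dim U\le\lambda(\dim R_1U)$.
\item If $U$ is a finite-dimensional subspace of a free $P$-module and $\dim P_1U\le\dim U+v$, then $\dim U\le\sum_{k\ge1}\lambda^k(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A lexicographic segment in $R_i$ of size $a>0$ generates $a+r(a)+1$ monomials in the next degree, and $\lambda(a+r(a)+1)=a$. This gives (i).

In (ii), passing to initial terms preserves $\dim U$ and does not increase $\dim P_1U$, so we may assume that $U$ is spanned by monomials. Group them by basis element and degree. Multiplying each group by a suitable monomial, we reduce to the case $U\subset P_i$, and by Macaulay's theorem we may take $U$ to be a lexicographic segment. Write $P_1U=\bigoplus_{k\ge0}x_3^kJ_k$ with $J_k\subset R_{i+1-k}$. Then $x_3U=\bigoplus_{k\ge1}x_3^kJ_k$, so $\dim J_0\le v$ and $R_1J_{k+1}\subset J_k$. Now apply (i).
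\end{proof}

By adjunction $L|_C=\omega_C$, and the trace map embeds the direct image of $\omega_C$ in $\omega_{C_0}=\O_{C_0}(d-3)$. For $k\ge0$ we may therefore define
\[
I_k=\operatorname{im}\bigl(H^0(Y,L-kH)\to H^0(C,\omega_C(-k))\bigr)\subset R_{d-3-k},\qquad a_k=\dim I_k,\qquad t=a_0 .
\]
We have $a_k=h^0(L-kH)-h^0(L-(k+1)H)$, so these numbers do not depend on $C$, and they add up to $h^0(L)$. Since $R_1I_{k+1}\subset I_k$, Lemma \ref{lem:macaulay} gives
\begin{equation}\label{eq:ak}
a_k\le\lambda^k(t).
\end{equation}
The sequence $0\to\O(K_Y)\to\O(L)\to\omega_C\to0$ and Serre duality give $\gamma-t=h^1(K_Y)-h^1(L)=u$. Hence $0\le u\le\gamma_0$ and
\begin{equation}\label{eq:t}
t+\delta+u=\gamma_0 .
\end{equation}
Next, $L\cdot H=2\gamma-2$, so $K_Y^2=L^2-4(\gamma-1)+d$. By Riemann--Roch, $\sum a_k-\eps=\chi(\O_Y)+\gamma-1$. Noether's formula now reads
\begin{equation}\label{eq:noether}
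c_2(Y)+12\eps=12\sum_k a_k-L^2-8(\gamma-1)-d .
\end{equation}

We bound $L^2$ from below by separating moving and fixed parts, a device familiar from Xiao's slope inequality \cite{Xiao}. For $1\le a\le\gamma_0$ put
\[
\nu(a)=(r(a)-1)d-(T_{r(a)}-a).
\]
Max Noether's theorem on plane curves, in the form proved by Hartshorne \cite[Theorem 2.1]{Hartshorne}, implies that a torsion-free sheaf $\mathcal F$ of rank one on an integral plane curve $C_0$ of degree $d$ with $h^0(\mathcal F)\ge a$ has degree $\chi(\mathcal F)-\chi(\O_{C_0})\ge\nu(a)$.

\begin{lemma}\label{lem:L2}
Suppose that $L$ is nef and $t>0$, and let $j$ be the largest index with $a_j>0$. Then
\[
L^2\ge j\bigl(d(d-3)+\nu(a_j)-3\delta\bigr).
\]
\end{lemma}

\begin{proof}
Write $|L-jH|=|M|+N$, where $N$ is the fixed part and $M$ is nef (possibly zero). Then
\[
L^2\ge jL\cdot H+L\cdot M,\qquad L\cdot M=jH\cdot M+M^2+N\cdot M\ge jH\cdot M .
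\]
By the choice of $j$ we have $H^0(M-H)=0$, so $h^0(C,M|_C)\ge a_j$. The direct image of $M|_C$ on $C_0$ has degree $H\cdot M+\delta$, whence $H\cdot M\ge\nu(a_j)-\delta$. Finally, $L\cdot H=d(d-3)-2\delta$.
\end{proof}

For $0\le j\le d-3$ and $T_{j+1}\le t\le\gamma_0$, define
\[
\Psi_j(t)=12\sum_{0\le k<j}\lambda^k(t)+\max_{1\le a\le\lambda^j(t)}\bigl(12a-j\nu(a)\bigr)-jd(d-3).
\]
Put $t_0=\gamma_0-g_0$ and $A=8\gamma_0+d+1$. Thus $(t_0,A)$ is $(9,128)$ for $d=7$ and $(24,372)$ for $d=11$.

\begin{lemma}\label{lem:table}
We have $\Psi_j(t)\le A+\phi_j(t-t_0)$, where $\phi_j(x)=(3j+10)x$ for $x\le0$ and $\phi_j(x)=\alpha x$ for $x\ge0$.
\end{lemma}

\begin{proof}
Fix $r\ge j+1$ and let $t=T_r+i$ with $0\le i\le r+1$. By \eqref{eq:lambda}, each $\lambda^k(t)$ is convex in $i$. The maximum in the definition of $\Psi_j$ has the form $\max\bigl(c,\,c'+(12-j)(i-j)\bigr)$ with constants $c'\le c$, so it is convex too. It is therefore enough to check the inequality at the triangular numbers and at $t_0$. The values are listed in Table \ref{tab:psi}.
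\end{proof}

\begin{table}[ht]
\caption{Values of $\Psi_j(t)$ for $d=7$ (above) and $d=11$ (below)}\label{tab:psi}
\begin{tabular}{|c|rrrrrr|}
\hline
$j\backslash t$&1&3&6&9&10&15\\ \hline
0&12&36&72&108&120&180\\
1&&20&73&127&150&251\\
2&&&64&124&158&288\\
3&&&&&156&303\\
4&&&&&&308\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|rrrrrrrrrr|}
\hline
$j\backslash t$&1&3&6&10&15&21&24&28&36&45\\ \hline
0&12&36&72&120&180&252&288&336&432&540\\
1&&$-40$&9&82&179&300&353&445&614&807\\
2&&&$-56$&30&152&310&370&504&734&1000\\
3&&&&$-24$&120&300&372&525&804&1131\\
4&&&&&68&284&356&548&860&1220\\
5&&&&&&232&304&532&892&1312\\
6&&&&&&&&480&876&1344\\
7&&&&&&&&&824&1328\\
8&&&&&&&&&&1276\\ \hline
\end{tabular}
\end{table}

\subsection{Proof of Theorem \ref{thm:invariants}}\label{sec:proofinv}

\begin{proof}
There are three cases.

\medskip\noindent\textit{Case 1: $L$ is nef and $c_2(Y)\ge0$.} Here $\gamma\ge1$, so \eqref{eq:ak} and \eqref{eq:noether} force $t>0$. Take $j$ as in Lemma \ref{lem:L2}; then $t\ge T_{j+1}$ by \eqref{eq:ak}. Combining \eqref{eq:ak} and \eqref{eq:noether} with Lemmas \ref{lem:L2} and \ref{lem:table}, we get
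\[
c_2(Y)+2\delta+12\eps\le\Psi_j(t)+(3j+10)\delta-(A-9)\le9+\phi_j(t-t_0)+(3j+10)\delta .
\]
As $3j+10\le\alpha$, the right side is at most $9+\phi_j(t+\delta-t_0)$, which equals $9+\phi_j(g_0-u)$ by \eqref{eq:t}. This would be negative if $u>g_0$. Hence (b) holds.

\medskip\noindent\textit{Case 2: $L$ is nef and $c_2(Y)<0$.} Then $g\ge1$, and a minimal model of $Y$ also has $c_2<0$. By the classification of surfaces (see \cite{Liedtke}) it is ruled, quasi-elliptic or of general type. In each case there is a fibration $Y\to B$ over a smooth curve whose general fibre $\Phi$ is an integral, possibly singular, rational curve. For minimal surfaces of general type with $c_2<0$ this is a theorem of Shepherd-Barron \cite{SB}; see also \cite[Theorem 3.1]{GSZ}. The Albanese map contracts $\Phi$, so $B$ has genus $g$.

The curve $\Phi$ maps birationally onto a curve of degree $e=H\cdot\Phi$ in $\P^3$. If $e=1$, then $\Phi\simeq\P^1$ and $L\cdot\Phi=-1$, so in fact $e\ge2$. A general plane meets the image of $\Phi$ in $e$ distinct points, so $C\to B$ is separable of degree $e$. Hurwitz's formula on the normalization of $C$ gives $\gamma-1\ge e(g-1)$. In particular $\delta\le\gamma_0-2g+1$, and \eqref{eq:basic} gives $\beta\le2\gamma_0-2$. For (a) it remains to show that $g\le g_0$.

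If $e\ge3$, then $g\le1+(\gamma_0-1)/3<g_0$. If $e=2$, then $\Phi$ is a smooth conic, so $Y$ is birationally ruled over $B$ and $K_Y^2\le8(1-g)$. From $L^2\ge0$ we obtain
\[
8(g-1)\le4(\gamma-1)-d .
\]
Thus $g\le g_0$ unless $(d,g,\gamma)=(7,7,15)$. In that case $\delta=0$, so $S$ is normal, and $C$ is a smooth plane septic. The double cover $C\to B$ has a ramification divisor of degree $4$, which is the fixed scheme of the covering involution. But automorphisms of a smooth plane curve of degree at least $4$ are linear \cite{Chang}, and in every characteristic a linear involution of $\P^2$ fixes a line pointwise. So the fixed scheme has degree at least $7$, a contradiction.

\medskip\noindent\textit{Case 3: $L$ is not nef.} Since $H$ is nef, the cone theorem provides a $K_Y$-negative extremal ray on which $L$ is negative. It cannot be spanned by a $(-1)$-curve $E$, for then $H\cdot E=0$, contrary to the minimality of $\rho$. Nor is $Y=\P^2$, as $d$ is not a square. Hence $Y$ is a $\P^1$-bundle over a curve $B$ of genus $g$, whose fibres map to lines. Then $b_2(Y)=2$ and $\gamma=g$, so $g+\beta=2\gamma_0+1-g$.

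The lines define a map from $B$ to the Klein quadric in $\P^5$. It is birational onto its image because $Y\to S$ is birational, and the image has degree $H^2=d$. If the image lay in a plane, that plane would lie in the quadric, since $d>2$. The lines would then be coplanar or concurrent, making $S$ a plane or a cone. So the image is not planar. Castelnuovo's bound, which is valid in every characteristic \cite{Rathmann}, gives $g\le(d-1)(d-3)/4\le g_0$. Thus (a) holds.
\end{proof}

\subsection{Proof of Proposition \ref{prop:eps}}\label{sec:kodaira}

We use the standard link between classes killed by Frobenius and exact differentials, which underlies Raynaud's counterexamples to Kodaira vanishing \cite{Raynaud}.

\begin{proof}
Let $V_i=H^0(Y,\Omega^1_Y(-iH))$. The forms $\theta_{ab}=x_a\,dx_b-x_b\,dx_a$ are sections of $\Omega^1_Y(2H)$ and span it generically. Let $\omega\in V_i$ with $i\ge1$. For $a=0,1,2$, the section $\omega\wedge\theta_{a3}$ of $L-(i-1)H$ restricts on $C$ to $x_a\sigma(\omega)$, where
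\[
\sigma(\omega)=(\omega\wedge dx_3)|_C\in H^0(C,\omega_C(-i))\subset R_{d-3-i}.
\]
Therefore
\begin{equation}\label{eq:sigma}
R_1\,\sigma(V_i)\subset I_{i-1}.
\end{equation}
A general plane section passes through a general point of $S$ in a general direction. So for a given $\omega\ne0$ we have $\sigma(\omega)\ne0$ when $C$ is general. In particular, $V_i=0$ for $i>d-3$.

Let $\Fr$ be the absolute Frobenius. The differential embeds $\Fr_*\O_Y/\O_Y$ in $\Fr_*\Omega^1_Y$. For $i\ge0$ this yields an additive injection
\begin{equation}\label{eq:frob}
\ker\bigl(\Fr\colon H^1(-iH)\to H^1(-piH)\bigr)\hookrightarrow V_{pi},
\end{equation}
under which multiplication by a form $l$ becomes multiplication by $l^p$.

\medskip\noindent(i) We have $R^1\rho_*\omega_Y=0$ by \cite[Theorem 10.4]{Kollar}, so duality and Serre vanishing on $S'$ give $H^1(-iH)=0$ for large $i$. Iterating \eqref{eq:frob}, we see that $H^1(-iH)=0$ whenever $pi>d-3$. Take $i=1$.

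\medskip\noindent(ii) Filter $H^1(-H)$ and $H^1(\O_Y)$ by the kernels of the powers $\Fr^r$, and denote the graded pieces by $U_r$ and $U_r'$ for $r\ge1$. By the proof of (i), the first filtration is exhaustive. Applying $\Fr^{r-1}$ and then \eqref{eq:frob} embeds $U_r$ in $V_{p^r}$ and $U_r'$ in $V_0$. Wedging with the six forms $\theta_{ab}$ and taking traces to $\omega_S=\O_S(d-4)$ embeds each $V_i$ in $(P_{d-2-i})^{\oplus6}$.

In this way $U_r$ and $U'_r$ become subspaces of the free $P$-module $\Fr^r_*P^{\oplus6}$, with $P_1U_r\subset U_r'$. The space $U=\bigoplus_rU_r$ has dimension $\eps$, and $\dim P_1U\le h^1(\O_Y)=\eps+u$. The first inequality now follows from Lemma \ref{lem:macaulay}(ii), and the second from $u\le\gamma_0=T_{d-2}$.

\medskip\noindent(iii) By (ii), we need only exclude $(u,\eps)=(5,2)$. In that case $\dim P_1U\le7$. So $U=U_r$ for a single $r$, and there is a relation $l_1^s\omega_1=l_2^s\omega_2$, where $s=p^r$, the $\omega_i\in V_s$ are independent, and the $l_i$ are independent linear forms. Comparing valuations shows that $(l_1/l_2)^i\omega_1\in V_s$ for $0\le i\le s$.

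Choose $C$ general and use $i=0,1,2$ in \eqref{eq:sigma}. The space $R_1\langle l_1^2,l_1l_2,l_2^2\rangle$ of plane cubics has dimension $9$ and restricts injectively to $C$, so $a_{s-1}\ge9$. However, $t\le10$ by \eqref{eq:t}, so $a_{s-1}\le\lambda(10)=6$.

\medskip\noindent(iv) By the proof of (i), $H^1(-pH)=0$, so $\eps\le\dim V_p$. We may assume that there is a nonzero $\omega\in V_p$, and choose $C$ with $\sigma(\omega)\ne0$. Since $H^0(K_Y-10H)=0$, every element of $V_i$ with $i\ge p$ is generically proportional to $\omega$. Hence the kernel of $\sigma$ on $V_i$ is $x_3V_{i+1}$. By \eqref{eq:sigma}, Lemma \ref{lem:macaulay}(i), \eqref{eq:ak} and \eqref{eq:t},
\[
\dim V_p=\sum_{i\ge p}\dim\sigma(V_i)\le\sum_{i\ge p}\lambda(a_{i-1})\le\sum_{i\ge p}\lambda^i(45-u).\qedhere
\]
\end{proof}

\section{Smooth points over \texorpdfstring{$\F_q$}{Fq}}\label{sec:Fq}

We use Deligne's theorem \cite{Deligne} and Serre's refinement of the Weil bound \cite{Serre}: the trace of Frobenius on $H^1$ of a $g$-dimensional abelian variety over $\F_q$ has absolute value at most $gm$.

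Admissible pairs satisfy
\begin{equation}\label{eq:adm}
q\ge6m+35\quad(d=7),\qquad q\ge21m+98\quad(d=11).
\end{equation}
Indeed, $m\le2\sqrt q$ gives these for $q\ge209$ and $q\ge1956$ respectively. The remaining prime powers are $1931$ and $1933$, with $m=87$, and $1949$ and $1951$, with $m=88$.

\begin{lemma}\label{lem:line}
If $h$ is a squarefree form of degree $e\le d$ over $\F_q$ and $q>d^2$, then some $\F_q$-line meets $h=0$ in exactly $e$ distinct geometric points. These are smooth points of $h=0$.
\end{lemma}

\begin{proof}
A general line has this property. So the discriminant of the binary form $h(s_0\mathbf a+s_1\mathbf b)$ is a nonzero polynomial in $(\mathbf a,\mathbf b)$. Its degree in each variable is at most $e(e-1)<q$, so it is nonzero at some $\F_q$-point.
\end{proof}

\subsection{Surfaces}

Let $S\subset\P^3$ be a geometrically integral surface of degree $d$ over $\F_q$. Its normalization and minimal resolution are defined over $\F_q$, and we keep the notation of Section \ref{sec:surfaces} for their geometric invariants. Put $w=gm+\beta$.

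\begin{lemma}\label{lem:count}
If $q>d^2$ and $q\ge w+\frac{2}{\sqrt q}\left(\binom d3+\eps\right)$, then $S$ has a smooth $\F_q$-point.
\end{lemma}

\begin{proof}
Let $E$ be the reduced exceptional curve of $\rho$. Suppose that it has $s$ geometric components, of which $s_0$ are defined over $\F_q$. Together with $H$, they span a subspace of $H^2(Y_{\overline{\F_q}},\Q_\ell)$ of dimension $s+1$, on which Frobenius has trace $q(s_0+1)$. Hence
\[
\#Y(\F_q)\ge q^2+1-gm(q+1)+q(s_0+1)-q(b_2(Y)-1-s).
\]

The first $\ell$-adic cohomology group of $E$ is an extension of that of its normalization, of dimension $2g_E$ say, by a part of weight zero and dimension $c$. Here $g_E+c\le h^1(\O_E)$, so the trace formula gives
\[
\#E(\F_q)\le qs_0+s+m\,h^1(\O_E).
\]
Now $R^1\rho_*\O_Y$ surjects onto $H^1(\O_E)$, and the Leray spectral sequence for $\O_Y(-H)$ shows that its length is at most $\eps+h^2(S',-H)$. Also $h^2(S',-H)\le h^2(S,\O_S(-1))=\binom d3$, because $S'\to S$ is finite and birational. Thus $h^1(\O_E)\le\binom d3+\eps$.

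The conductor of $S'\to S$ is an effective Weil divisor of class $(d-4)H-K_{S'}$, and so has degree $d(d-4)-K_Y\cdot H=2\delta$. Let $D$ be its support. By Lemma \ref{lem:line}, some $\F_q$-line misses the singular locus of $S$. Projection from this line is a finite map $D\to\P^1$ of degree at most $2\delta$, so $\#D(\F_q)\le2\delta(q+1)$.

The complement of $E\cup\rho^{-1}(D)$ in $Y$ is isomorphic to the smooth locus $S^{\sm}$. Therefore
\[
\#S^{\sm}(\F_q)\ge\#Y(\F_q)-\#E(\F_q)-\#D(\F_q)\ge1+(q+1)(q-w)-m\left(\tbinom d3+\eps\right),
\]
which is positive since $m/(q+1)<2/\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
We check the inequality of Lemma \ref{lem:count}, writing $\eta$ for its last term. In case (a) of Theorem \ref{thm:invariants} we have
\begin{equation}\label{eq:wa}
w\le g_0m+2\gamma_0 .
\end{equation}
In case (b), \eqref{eq:basic} gives
\begin{equation}\label{eq:wb}
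w\le(m+4)(u+\eps)-12\eps+6+\alpha(g_0-u),\qquad 12\eps\le9+\alpha(g_0-u).
\end{equation}
As $m+4\ge\alpha$, this bound for $w$ is nondecreasing in $u$ and in $\eps$.

\medskip\noindent\textit{Case $\eps=0$.} Since $u\le g_0$ in case (b), \eqref{eq:wa} holds in both cases. We have $\eta<5$ for $d=7$ and $\eta<8$ for $d=11$, so \eqref{eq:adm} gives $q\ge w+\eta$.

\medskip\noindent\textit{Case $\eps>0$, $d=7$.} By Proposition \ref{prop:eps} we have $p\le3$, so $q=243$ or $q\ge256$, and $\eta<8$. In case (b), \eqref{eq:wb} forces $u\le5$, and then $\eps=1$ by Proposition \ref{prop:eps}(iii). So $w\le6m+48$ in both cases. The inequality $q\ge6m+56$ holds for $q=243$, where $m=31$, and for all $q\ge256$.

\medskip\noindent\textit{Case $\eps>0$, $d=11$.} Now $p\le7$, so $q\in\{2401,3125\}$ or $q\ge6561$, and $\eta<12$. In case (a), $w+\eta<21m+102<q$. In case (b) we apply Proposition \ref{prop:eps} as follows.
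\begin{itemize}
\item If $q=2401$, then $m=98$, and part (iv) gives $u\le9$ and $\eps\le4$. So $w\le13\cdot102+6+47\cdot12=1896$.
\item If $q=3125$, then $m=111$. Part (iv) gives $\eps\le4$ for $u\ge12$, and part (ii) gives $\eps\le10$ for $u\le11$. So $w\le\max(25\cdot115+6,\ 21\cdot115+476)=2891$.
\item Let $q\ge6561$. We have $\eps\le20$ and $u+\eps\le36$, by part (ii) if $u\le15$ and by \eqref{eq:wb} if $u\ge16$. Since $21-u\le41-(u+\eps)$, it follows that $w\le36(m+4)+6+47\cdot5$. Hence $w+\eta<72\sqrt q+397<q$.
\end{itemize}
In each instance $q\ge w+\eta$.
\end{proof}

\subsection{Hypersurfaces}

Following Wooley \cite{Wooley}, we start from a plane section that contains no line. The next lemma is a variant of the case $D=1$ of the effective Bertini theorems of \cite{CM,BK}, and its proof uses Kaltofen's power series method \cite{Kaltofen}.

\begin{lemma}\label{lem:plane}
Let $q>d^2$ and $n\ge3$. If a form $f\in\F_q[x_0,\dots,x_n]$ of degree $d$ has no linear factor over $\overline{\F_q}$, then its restriction to some $\F_q$-plane is nonzero and has no linear factor over $\overline{\F_q}$.
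\end{lemma}

\begin{proof}
Let $h$ be the product of the distinct irreducible factors of $f$, and let $e=\deg h$. By Lemma \ref{lem:line}, we may choose coordinates and scale $h$ so that $h(1,x,\mathbf 0)$ is monic of degree $e$ with distinct roots. Writing $\mathbf z=(x_2,\dots,x_n)$, Hensel's lemma gives
\[
h(1,x,\mathbf z)=\prod_{i=1}^e(x-\varphi_i(\mathbf z)),\qquad\varphi_i\in\overline{\F_q}[[\mathbf z]].
\]
Each $\varphi_i$ has a nonzero homogeneous part of some degree between $2$ and $e$. Otherwise, with $l$ its part of degree at most $1$, the polynomial $h(1,l(\mathbf z),\mathbf z)$ would vanish to order greater than $e$, and $x-l$ would divide $h(1,x,\mathbf z)$.

The product of one such part for each $i$ has degree at most $e^2<q$, so it is nonzero at some $\mathbf z\in\F_q^{n-1}$. None of the series $\varphi_i(y\mathbf z)$ is then linear in $y$. Hence $h(x_0,x_1,y\mathbf z)$, which is monic in $x_1$, has no linear factor.
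\end{proof}

\begin{lemma}\label{lem:curve}
Let $(d,q)$ be admissible, and let $f_0$ be a nonzero ternary form of degree $d$ over $\F_q$ with no linear factor over $\overline{\F_q}$ and no nonsingular $\F_q$-zero. Then $f_0$ is absolutely irreducible, and its three partial derivatives are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $f_0$ has an absolutely irreducible factor over $\F_q$ of multiplicity one, degree $e$, arithmetic genus $\gamma'$ and geometric genus $g'$. On the normalization of the corresponding curve, at most $2(\gamma'-g')$ points lie over its singular points, and at most $e(d-e)$ lie over the other components. Our hypothesis therefore implies
\begin{equation}\label{eq:curve}
q+1\le g'm+2(\gamma'-g')+e(d-e).
\end{equation}

Write $f_0$ as a product of powers of distinct $\F_q$-irreducible forms. As Laxton and Lewis \cite{LL} observed, one of these powers has prime degree $e$, because $d$ is not a sum of composite numbers. Having no linear factor over $\overline{\F_q}$, it is absolutely irreducible. If $e<d$, then $e\le5$ for $d=7$ and $e\le7$ for $d=11$. The right side of \eqref{eq:curve} is then at most $6m+12$ or $15m+30$ respectively, contradicting \eqref{eq:adm}. So $f_0$ is absolutely irreducible.

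If the partial derivatives are dependent, then in suitable coordinates $f_0(x,y,1)=G(x^p,y)$ with $G$ absolutely irreducible. The function field of $f_0=0$ is purely inseparable over that of $G=0$, so both have genus $g'$. By Baker's bound \cite{Beelen}, $g'$ is at most the number of interior lattice points of the Newton polygon of $G$. Hence
\[
g'\le\#\{(i,j):i,j\ge1,\ 2i+j<d\}=(d-1)(d-3)/4 .
\]
The right side of \eqref{eq:curve} is now at most $6m+18$ or $20m+50$ respectively, again contradicting \eqref{eq:adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
The hypotheses imply $n\ge3$. Suppose that $f$ has no nonsingular $\F_q$-zero. Then neither has any restriction of $f$ to a linear subspace. Write $\mathbf x=(x_0,x_1,x_2)$ and $\mathbf z=(x_3,\dots,x_n)$. By Lemmas \ref{lem:plane} and \ref{lem:curve}, we may assume that $f_0(\mathbf x)=f(\mathbf x,\mathbf 0)$ is absolutely irreducible with independent partial derivatives.

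For each nonzero $\mathbf z\in\F_q^{n-2}$, the surface $f(\mathbf x,y\mathbf z)=0$ in $\P^3$ is geometrically integral of degree $d$, because its section by $y=0$ is. By part (i) it is a cone, and its vertex is not on $y=0$, as $f_0$ is absolutely irreducible. Writing the vertex as $(-\boldsymbol\mu:1)$, we have
\[
f(\mathbf x,y\mathbf z)=f_0(\mathbf x+y\boldsymbol\mu).
\]
Comparing coefficients of $y$ gives
\[
\sum_{i=0}^2\mu_i\frac{\partial f_0}{\partial x_i}=\sum_{i=3}^nz_i\frac{\partial f}{\partial x_i}(\mathbf x,\mathbf 0).
\]
By independence, $\boldsymbol\mu=\boldsymbol\mu(\mathbf z)$ lies in $\F_q^3$ and depends linearly on $\mathbf z$. The forms $f(\mathbf x,\mathbf z)$ and $f_0(\mathbf x+\boldsymbol\mu(\mathbf z))$ agree on $\F_q^{n+1}$ and have degree less than $q$, so they are equal. Thus $f$ is a polynomial in three linear forms, a contradiction.
\end{proof}

\section{Reduced forms}\label{sec:reduced}

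Let $K/\Q_p$ be a finite extension, with ring of integers $\O_K$, uniformizer $\pi$ and residue field $\F_q$. For a form $F$ of degree $d$ in $n+1$ variables, let $I(F)$ be the resultant of its partial derivatives. For $a\in K^\times$ and $T\in\mathrm{GL}_{n+1}(K)$ one has
\begin{equation}\label{eq:res}
I(aF\circ T)=\bigl(a^{n+1}(\det T)^d\bigr)^{(d-1)^n}I(F).
\end{equation}
A form $F$ over $\O_K$ is \emph{reduced} if $I(F)$ is nonzero and has the least valuation among all the forms $aF\circ T$ with coefficients in $\O_K$. The following is due to Laxton and Lewis \cite{LL}; see also \cite[\S4]{LY} and \cite[\S4.1]{BK}.

\begin{proposition}\label{prop:reduced}
Let $n\ge d^2$.
\begin{enumerate}[label=(\roman*)]
\item If all reduced forms of degree $d$ in $n+1$ variables have a nontrivial zero in $K$, then so do all forms of that degree and number of variables.
\item The reduction $f$ modulo $\pi$ of such a reduced form vanishes identically on no $\F_q$-subspace of codimension at most $d$.
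\end{enumerate}
\end{proposition}

\begin{proof}
A form with $I(F)\ne0$ can be transformed into a reduced one. Any form is a limit of forms with $I(F)\ne0$, so (i) follows from the compactness of $\P^n(K)$.

For (ii), suppose after a change of coordinates over $\O_K$ that $f$ vanishes on $x_0=\dots=x_{r-1}=0$. Then $\pi^{-1}F(\pi x_0,\dots,\pi x_{r-1},x_r,\dots,x_n)$ has coefficients in $\O_K$. By \eqref{eq:res} and minimality, $dr\ge n+1>d^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

\begin{proof}
Let $(d,q)$ be admissible and $n\ge d^2$. By Proposition \ref{prop:reduced}(i), it is enough to treat a reduced form $F$ of degree $d$ in $n+1$ variables. Let $f$ be its reduction.

A linear factor of $f$ over $\overline{\F_q}$ would have at most $d$ conjugates up to scalars, and $f$ would vanish on the $\F_q$-subspace that they define. If $f$ were a polynomial in three linear forms, it would vanish on a subspace of codimension at most $3$. Proposition \ref{prop:reduced}(ii) excludes both possibilities. By Theorem \ref{thm:A}(ii), $f$ has a nonsingular zero over $\F_q$, and Hensel's lemma lifts it to a nontrivial zero of $F$ in $K$.
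\end{proof}

\end{document}
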